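\documentclass[12pt,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\N}{\mathcal{N}_A}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A closed-form measure of quantum correlations in arbitrary dimension and the absence of freezing under decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the trace norm of the commutator $[\rho_{AB},\rho_{AB'}]$, where $B'$ is a copy of $B$, is a measure of discord-type quantum correlations in every finite dimension. It involves no optimization, vanishes only on classical-quantum states, and satisfies all five standard criteria for such measures. It gives the exact success probability of a discrimination task and a dimension-independent lower bound on quantum discord. For any two-qubit state we express it through the correlation matrix and the Bloch vectors. We then use it to examine the freezing of quantum discord. Under nondissipative decoherence the measure decays at least exponentially for every qubit-qudit state. In arbitrary dimension, it has no plateau at a nonzero value along any analytic evolution that eventually destroys the quantum correlations. Freezing is therefore not a consequence of the criteria. We also prove that the non-commutativity measure previously used to question the meaning of freezing can increase under local operations on the unmeasured party.
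\end{abstract}
\maketitle

\section{Introduction}

Mixed states can be correlated in a nonclassical way without being entangled. The best known quantifier of these correlations is quantum discord (QD) \cite{OZ,HV}, and the criteria that any such quantifier should meet are collected in \cite{ABC}. Evaluating a quantifier is usually hard. Computing QD is NP-complete \cite{Huang}, and the closed formulas for the local quantum uncertainty and related measures require the measured party to be a qubit \cite{LQU,Roga}. In higher dimension, diagonal discord avoids optimization but is ambiguous when the measured marginal is degenerate \cite{Liu}, and semidefinite programs give faithful lower bounds on QD \cite{PianiSDP}. We know of no earlier measure that has been shown to be faithful, efficiently computable and compliant with all the criteria in every dimension.

A natural candidate is the non-commutativity measure of quantum correlations (NCMQC), proposed by Guo \cite{Guo} and made basis independent, through a minimization, by Majtey \textit{et al.}\ \cite{Majtey}. Its monotonicity under local operations on the unmeasured party was established for Bell-diagonal states and left open in general \cite{BMV}.

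The choice of measure matters for open systems. Under nondissipative decoherence, the QD of certain states stays constant for a finite time \cite{Mazzola}, or forever if the noise is non-Markovian \cite{Haikka}. Conditions for this \textit{freezing} are known for Bell-diagonal states \cite{You} and for some magnetized states \cite{Chanda}. Aaronson \textit{et al.}\ found that all the valid measures they examined freeze together, and asked whether freezing follows from the criteria themselves \cite{Aaronson}. Cianciaruso \textit{et al.}\ proved that it does occur for a whole class of distance-based measures \cite{Cianciaruso}.

Bussandri, Os\'an, Majtey and Lamberti argued in the opposite direction \cite{BOML}. They computed the NCMQC of Bell-diagonal states, saw it decay on a trajectory where QD is frozen, and concluded that frozen QD need not mean frozen quantum correlations. That argument covers one family of two-qubit states and rests on a quantity whose validity as a measure was unsettled. One can also spoil a plateau by hand, for instance by adding an entanglement monotone to a geometric discord, but such a sum is no easier to compute and freezes again on separable states.

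Our aim is to remove these restrictions. We first show that the NCMQC is not monotone. We then introduce a measure that keeps its motivating idea, needs no optimization, and meets all the criteria in every dimension. With this measure, the conclusion of \cite{BOML} extends from particular trajectories to all states and to very general noise, and the question of \cite{Aaronson} has a negative answer.

Section~\ref{sec:theory} recalls the criteria, the correlation matrix and the NCMQC. Section~\ref{sec:results} contains the counterexample, the new measure, its two-qubit formula, its relation to QD and its behavior under decoherence. We conclude in Sect.~\ref{sec:conclusions}. Two longer calculations are placed in the appendices.

\section{Theoretical framework\label{sec:theory}}

All systems are finite dimensional. We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|_2$ for the Hilbert-Schmidt norm and $F(\rho,\rho')=\|\sqrt{\rho}\sqrt{\rho'}\|_1^2$ for the fidelity.

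\subsection{Quantum discord and criteria for measures of quantum correlations}

Let $S$ be the von Neumann entropy in bits and $\mathcal{I}(\rho)=S(\rho_A)+S(\rho_B)-S(\rho)$. A von Neumann measurement $\mathcal{M}=\{M_j\}$ on $A$ produces the state
\begin{equation}
\rho^{\mathcal M}=\sum_j (M_j\otimes\id)\rho(M_j\otimes\id)=\sum_j p_j\,M_j\otimes\rho_{B|j},
\end{equation}
and QD is $\mathcal{D}(\rho)=\min_{\mathcal M}[\mathcal{I}(\rho)-\mathcal{I}(\rho^{\mathcal M})]$. It vanishes exactly on the classical-quantum states, those with $\rho=\rho^{\mathcal M}$ for some $\mathcal M$.

A measure of quantum correlations with respect to $A$ is required to \cite{ABC,BMV}
\begin{enumerate}
\item[(i)] vanish on classical-quantum states;
\item[(ii)] be invariant under local unitaries;
\item[(iii)] reduce to an entanglement monotone on pure states;
\item[(iv)] not increase under commutativity-preserving channels on $A$;
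\item[(v)] not increase under arbitrary channels on $B$.
\end{enumerate}
It is \textit{faithful} if it vanishes on no other states.

The channels in (iv), which map commuting states to commuting states, have been classified \cite{Streltsov,Hu,GuoHou}. Such a channel may be completely decohering, meaning that all its outputs are diagonal in one basis. Otherwise it is unital if $d=\dim\mathcal H_A=2$, and isotropic if $d\geq3$. Isotropic channels have the form
\begin{equation}\label{iso}
\Lambda[X]=p\,\Gamma[X]+(1-p)\,\Tr[X]\,\id/d,
\end{equation}
where either $\Gamma[X]=UXU^\dagger$ and $|p|\leq1$, or $\Gamma[X]=UX^{T}U^\dagger$ and $-\frac1{d-1}\leq p\leq\frac1{d+1}$, with $U$ unitary \cite{Bromley}.

\subsection{Correlation matrix and nondissipative decoherence}

A two-qubit state is specified by the Bloch vectors $\bm a$ and $\bm b$ of $A$ and $B$ and by the correlation matrix $\mathbb T$, with entries $T_{il}=\langle\sigma_i\otimes\sigma_l\rangle-a_ib_l$. We shall use
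\begin{equation}\label{Rdef}
R=\mathbb T+\bm a\bm b^{T},
\end{equation}
and denote its columns by $\bm r_1,\bm r_2,\bm r_3$. Bell-diagonal (BD) states have $\bm a=\bm b=0$ and $R=\mathrm{diag}(c_1,c_2,c_3)$.

The bit flip, bit-phase flip and phase flip channels preserve one Bloch component and multiply the other two by $e^{-\gamma t}$. When both qubits undergo phase flips, the standard freezing trajectory is
\begin{equation}\label{traj}
(c_1,c_2,c_3)=(e^{-2\gamma t},\,-c_0e^{-2\gamma t},\,c_0),\qquad 0<c_0<1 .
\end{equation}
Up to the time $t^*=-(\ln c_0)/2\gamma$, QD keeps the value $1-h\big(\frac{1+c_0}{2}\big)$, where $h$ is the binary entropy. After $t^*$ it decays \cite{Luo,Mazzola}.

\subsection{Non-commutativity measure of quantum correlations}

An orthonormal basis of $\mathcal H_B$ splits a state into blocks, $\rho=\sum_{ij}A_{ij}\otimes\ket i\bra j$. Since $A_{ij}^\dagger=A_{ji}$, the blocks commute with each other if and only if they are diagonal in a common basis, that is, if and only if $\rho$ is classical-quantum \cite{DVB,Guo}. The NCMQC is \cite{Guo,Majtey}
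\begin{equation}
d_A(\rho)=\min D_A(\rho),\qquad D_A(\rho)=\sum_{\Omega}\big\|[A_{ij},A_{kl}]\big\|_2 ,
\end{equation}
where $\Omega$ is the set of unordered pairs of blocks and the minimum runs over the bases of $\mathcal H_B$.

\section{Results\label{sec:results}}

\subsection{The NCMQC under local operations on $B$}

Take two non-commuting qubit states $\alpha_\pm$ and, for $0\leq\mu<1$, define
\begin{equation}\label{counter}
\rho_\mu=\tfrac12\left(\alpha_+\otimes\beta_+^\mu+\alpha_-\otimes\beta_-^\mu\right),\qquad
\beta_\pm^\mu=\tfrac12\left(\id+\mu\,\sigma_2\pm\sqrt{1-\mu^2}\,\sigma_1\right).
\end{equation}
The states $\beta^0_\pm$ are orthogonal. Hence $\rho_0$ is converted into $\rho_\mu$ by the channel on $B$ that measures $\sigma_1$ and prepares $\beta^\mu_\pm$ on outcome $\pm1$.

\begin{proposition}\label{prop}
$d_A(\rho_{3/5})=\frac85\,d_A(\rho_0)>0$. Thus the NCMQC violates criterion (v), already for two qubits.
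\end{proposition}

The minimization over bases is carried out in Appendix~\ref{app:A}. This settles the question left open in \cite{BMV}. It also shows that a change of $d_A$ is not in general evidence of a gain or loss of quantum correlations.

\subsection{A non-commutativity measure without optimization}

The remedy is to keep all the commutators inside one operator and to take a single norm. Let $B'$ be a copy of $B$. On $\mathcal H_A\otimes\mathcal H_B\otimes\mathcal H_{B'}$, let $\rho_{AB}$ act as $\rho$ on $AB$ and trivially on $B'$, and let $\rho_{AB'}$ act as $\rho$ on $AB'$ and trivially on $B$. We define the Hermitian operator
\begin{equation}\label{Kdef}
K(\rho)=i[\rho_{AB},\rho_{AB'}]=i\sum_{ijkl}[A_{ij},A_{kl}]\otimes\ket i\bra j\otimes\ket k\bra l
\end{equation}
and the quantity
\begin{equation}\label{Ndef}
\N(\rho)=\big\|[\rho_{AB},\rho_{AB'}]\big\|_1=\|K(\rho)\|_1 .
\end{equation}
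No basis enters the definition, and its evaluation amounts to diagonalizing one matrix of size $\dim\mathcal H_A\,(\dim\mathcal H_B)^2$.

Two earlier constructions are closely related. Guo also considered the sum of the trace norms of the commutators \cite{Guo}, which depends on the basis and is at least $\N/2$. The sum of their squared Hilbert-Schmidt norms, $\|K\|_2^2$, is essentially the four-copy discord witness of Yu \textit{et al.}\ \cite{Yu}. It increases when a mixed ancilla of $B$ is discarded, a defect that Piani pointed out for the geometric discord \cite{PianiProblem}.

\begin{theorem}\label{thm:criteria}
In every finite dimension, $\N$ is faithful and satisfies criteria (i)--(v). For a pure state with Schmidt probabilities $\lambda_k$,
\begin{equation}\label{pure}
\N(\psi)=2\sum_k\lambda_k\sqrt{1-\lambda_k^2}.
\end{equation}
If $A$ is a qubit and $\Lambda$ is a unital channel on $A$ whose Bloch matrix has singular values $s_1\geq s_2\geq s_3$, then
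\begin{equation}\label{contraction}
s_2s_3\,\N(\rho)\leq\N\big((\Lambda\otimes\mathrm{id})[\rho]\big)\leq s_1s_2\,\N(\rho).
\end{equation}
\end{theorem}

\begin{proof}
\textit{Faithfulness, (i) and (ii).} By Eq.~\eqref{Kdef}, $K=0$ exactly when all the blocks commute. Local unitaries, and more generally local isometries, act on $K$ by conjugation and preserve its norm.

\textit{Criterion (v).} Replacing $\ket i\bra j$ by $\Phi[\ket i\bra j]$ in the block expansion gives
\begin{equation}
K\big((\mathrm{id}\otimes\Phi)[\rho]\big)=(\mathrm{id}\otimes\Phi\otimes\Phi)[K(\rho)]
\end{equation}
for any channel $\Phi$ on $B$. Channels do not increase the trace norm.

\textit{Criterion (iii).} Let $\ket\psi=\sum_k\sqrt{\lambda_k}\ket{kk}$, with the Schmidt basis of $B$ completed if necessary. The operators $\psi_{AB}$ and $\psi_{AB'}$ project onto the spans of the orthonormal families $\ket{x_l}=\ket\psi_{AB}\ket l_{B'}$ and $\ket{y_l}=\ket\psi_{AB'}\ket l_B$. These satisfy $\langle x_l|y_m\rangle=\lambda_l\delta_{lm}$. Hence $K$ is the orthogonal sum of the operators $i[\ket{x_l}\bra{x_l},\ket{y_l}\bra{y_l}]$, whose eigenvalues are $\pm\lambda_l\sqrt{1-\lambda_l^2}$. This proves Eq.~\eqref{pure}. The function $g(x)=x\sqrt{1-x^2}$ vanishes at $0$ and $1$ and is concave, because $g''(x)=x(2x^2-3)(1-x^2)^{-3/2}\leq 0$. So $\N(\psi)=2\,\Tr\, g(\rho_A)$ is a concave, unitarily invariant function of the marginal, and therefore an entanglement monotone \cite{Vidal}.

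\textit{Criterion (iv).} As in \cite{BMV}, we follow the commutators through each class of channels. Completely decohering channels give $K=0$. An isotropic channel \eqref{iso} replaces $[A_{ij},A_{kl}]$ by $p^2[\Gamma[A_{ij}],\Gamma[A_{kl}]]$. If $\Gamma$ is unitary, $\N$ is multiplied by $p^2\leq1$. In the other case the new commutator is $-p^2U[A_{ij},A_{kl}]^TU^\dagger$. Here we use the Werner-Holevo channel $\mathcal W[X]=(\Tr[X]\,\id-X^T)/(d-1)$ \cite{WH}. Commutators are traceless, so up to conjugation by $U$ the operator $K$ becomes $p^2(d-1)\,(\mathcal W\otimes\mathrm{id}\otimes\mathrm{id})[K]$. Its norm is at most $p^2(d-1)\N(\rho)\leq\N(\rho)/(d-1)$.

It remains to prove Eq.~\eqref{contraction}, which gives (iv) for qubits since $s_1\leq1$. Write $\rho=\frac14(\id\otimes B_0+\sum_{i=1}^3\sigma_i\otimes B_i)$. Then
\begin{equation}\label{Kqubit}
K=-\frac18\sum_{k=1}^3\sigma_k\otimes K_k,\qquad K_k=\sum_{ij}\epsilon_{ijk}\,B_i\otimes B_j .
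\end{equation}
Up to unitaries applied before and after it, $\Lambda$ maps $\sigma_i$ to $\eta_i\sigma_i$, with $|\eta_i|=s_i$. It therefore multiplies $K_1,K_2,K_3$ by $\eta_2\eta_3,\eta_1\eta_3,\eta_1\eta_2$. Consider the seminorm $\nu(\bm x)=\frac18\|\sum_kx_k\,\sigma_k\otimes K_k\|_1$ on $\mathbb R^3$. Conjugation by a Pauli matrix reverses any two of the signs of $\bm x$, and $\nu(-\bm x)=\nu(\bm x)$. So $\nu$ is even in each variable separately and, being convex, is nondecreasing in each $|x_k|$. Consequently
\begin{equation*}
\min_k|x_k|\;\nu(1,1,1)\leq\nu(\bm x)\leq\max_k|x_k|\;\nu(1,1,1).
\end{equation*}
Since $\nu(1,1,1)=\N(\rho)$, Eq.~\eqref{contraction} follows.
\end{proof}

The measure has a direct operational meaning. Suppose that Alice and Bob share two copies, $\rho_{AB}\otimes\rho_{A'B'}$. Alice encodes a uniformly random bit by applying one of the partial swaps $U_\pm=(\id\pm i\mathbb S)/\sqrt2$, where $\mathbb S$ exchanges $A$ and $A'$. She sends $A$ to Bob and discards $A'$. We use the identity $\Tr_{A'}[\mathbb S,P\otimes Q]=-[P,Q]$, familiar from density matrix exponentiation \cite{LMR}. It shows that the two states $\omega_\pm$ that Bob may hold on $ABB'$ satisfy
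\begin{equation}\label{omega}
\omega_--\omega_+=K(\rho).
\end{equation}
By Helstrom's formula \cite{Helstrom}, his optimal probability of recovering the bit is
\begin{equation}\label{success}
P_{\rm succ}=\tfrac12+\tfrac14\,\N(\rho).
\end{equation}
Thus the task can be performed better than by guessing if and only if the state has nonzero discord.

Equation~\eqref{omega} also expresses $K(\rho)$ as the difference of two channels applied to $\rho\otimes\rho$. Together with the Fuchs-van de Graaf inequality, this gives a continuity bound that does not depend on the dimensions:
\begin{equation}\label{continuity}
|\N(\rho)-\N(\rho')|\leq2\,\|\rho\otimes\rho-\rho'\otimes\rho'\|_1\leq4\sqrt{1-F(\rho,\rho')^2}.
\end{equation}

\subsection{Two-qubit states by means of the correlation matrix}

\begin{theorem}\label{thm:qubits}
For every two-qubit state, with $R$ as in Eq.~\eqref{Rdef},
\begin{equation}\label{closed}
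\N(\rho)=\frac12\left(\sqrt{W+4|\bm a||\det R|}+\sqrt{W-4|\bm a||\det R|}\right),
\end{equation}
where $W=\sum_l|\bm a\times\bm r_l|^2+\sum_{l<m}|\bm r_l\times\bm r_m|^2$.
\end{theorem}

\begin{proof}
Put $\bm m_l=\bm a\times\bm r_l$, and put $\bm q_l=\bm r_m\times\bm r_n$ for $(l,m,n)$ a cyclic permutation of $(1,2,3)$. Inserting $B_i=a_i\id+\sum_lR_{il}\sigma_l$ in Eq.~\eqref{Kqubit} gives
\begin{equation}
K=-\frac18\sum_l\Big[(\bm m_l\cdot\bm\sigma)\otimes(\id\otimes\sigma_l-\sigma_l\otimes\id)+(\bm q_l\cdot\bm\sigma)\otimes\sum_{mn}\epsilon_{lmn}\,\sigma_m\otimes\sigma_n\Big].
\end{equation}
The operator $K$ changes sign when $B$ and $B'$ are exchanged, so it only connects the singlet $\ket{\psi^-}$ of $BB'$ with the triplet. Hence $K=L+L^\dagger$ with $L=K(\id\otimes\ket{\psi^-}\bra{\psi^-})$, and $\|K\|_1=2\|L\|_1$.

The vectors $\ket{t_l}=(\id\otimes\sigma_l)\ket{\psi^-}=-(\sigma_l\otimes\id)\ket{\psi^-}$ are orthonormal. The two operators on $BB'$ in the bracket send $\ket{\psi^-}$ to $2\ket{t_l}$ and $2i\ket{t_l}$, respectively. Therefore
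\begin{align}
L&=-\frac14\sum_l\big[(\bm m_l+i\bm q_l)\cdot\bm\sigma\big]\otimes\ket{t_l}\bra{\psi^-},\\
L^\dagger L&=\frac1{16}\Big[W\id-2\sum_l(\bm m_l\times\bm q_l)\cdot\bm\sigma\Big]\otimes\ket{\psi^-}\bra{\psi^-}.
\end{align}
The $\bm q_l$ are the columns of the cofactor matrix of $R$, so $\sum_l\bm r_l\bm q_l^T=(\det R)\,\id$. It follows that
\begin{equation*}
\sum_l\bm m_l\times\bm q_l=\sum_l\big[\bm r_l(\bm a\cdot\bm q_l)-\bm a(\bm r_l\cdot\bm q_l)\big]=-2(\det R)\,\bm a .
\end{equation*}
The singular values of $L$ are thus $\frac14\sqrt{W\pm4|\bm a||\det R|}$.
\end{proof}

For BD states the formula reduces to
\begin{equation}\label{BD}
\N(\rho^{BD})=\sqrt{c_1^2c_2^2+c_2^2c_3^2+c_3^2c_1^2}.
\end{equation}
A Bell state gives $\sqrt3$, in agreement with Eq.~\eqref{pure}. The same three products $c_ic_j$ appear in the expression for $d_A$ found in \cite{BOML}, but no minimum over cases is left.

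\subsection{Relation with quantum discord}

The measure also certifies a definite amount of QD, whatever the size of the system.

\begin{theorem}\label{thm:bound}
For every bipartite state,
\begin{equation}\label{bound}
\mathcal D(\rho)\geq\frac{\N(\rho)^2}{326}.
\end{equation}
The same holds if QD is defined with general measurements (POVMs). The exponent $2$ cannot be lowered.
\end{theorem}

The proof is given in Appendix~\ref{app:B}. Equation~\eqref{bound} is a faithful lower bound on QD in closed form, whereas the bounds of \cite{PianiSDP} require a semidefinite program. We have not tried to optimize the constant.

\subsection{Behavior of correlations under decoherence}

\subsubsection{Nondissipative decoherence}

\begin{theorem}\label{thm:decay}
Let $A$ be a qubit undergoing bit flip, bit-phase flip or phase flip noise at rate $\gamma$. Let $B$ have any dimension and undergo any local Markovian evolution. Then, for every initial state and all $t\geq t'\geq0$,
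\begin{equation}\label{decay}
\N(\rho(t))\leq e^{-\gamma(t-t')}\,\N(\rho(t')).
\end{equation}
\end{theorem}

\begin{proof}
Between $t'$ and $t$, the qubit $A$ is subject to a unital channel with $s_1=1$ and $s_2=s_3=e^{-\gamma(t-t')}$, while $B$ is subject to some channel. Apply Eq.~\eqref{contraction} and criterion (v).
\end{proof}

The theorem covers all the trajectories with frozen QD found in \cite{Mazzola,You,Chanda} for Markovian noise on two qubits. The argument also applies to non-Markovian dephasing of both qubits with a coherence factor $\eta(t)$. Whenever $|\eta(t)|<|\eta(t')|$, the state at $t$ is obtained from the state at $t'$ by further dephasing, so
\begin{equation*}
\N(\rho(t))\leq|\eta(t)/\eta(t')|\;\N(\rho(t')).
\end{equation*}
Hence $\N$ is not constant in the regime of permanently frozen QD of \cite{Haikka} either.

\vspace{0.3cm}
\noindent\textit{Example 1:} Let $\rho=\frac14(\id\otimes\id+\frac12\sigma_3\otimes\id+\frac12\sigma_1\otimes\sigma_3)$, with phase flips on both qubits. Equation~\eqref{closed} gives $\N(\rho(t))=\frac14e^{-\gamma t}$. The rate in Eq.~\eqref{decay} is therefore optimal.

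\vspace{0.3cm}
\noindent\textit{Example 2:} On the freezing trajectory \eqref{traj}, Eq.~\eqref{BD} gives
\begin{equation}\label{ex2}
\N(\rho(t))=c_0\,e^{-2\gamma t}\sqrt{1+c_0^2+e^{-4\gamma t}} .
\end{equation}
This function is strictly decreasing and has no singularity at $t^*$. The fraction that survives the plateau of QD is
\begin{equation}
\frac{\N(\rho(t^*))}{\N(\rho(0))}=c_0\sqrt{\frac{1+2c_0^2}{2+c_0^2}}<c_0 ,
\end{equation}
which can be arbitrarily small. For the value $c_0=0.6$ used in \cite{BOML}, the success probability \eqref{success} falls from about $0.73$ to about $0.62$ while QD does not change.

\vspace{0.3cm}
Theorem~\ref{thm:criteria} and Example 2 show that freezing does not follow from criteria (i)--(v), even together with faithfulness and continuity. They also exhibit a protocol powered by discord whose performance degrades during the plateau, contrary to the expectation expressed in \cite{Aaronson}. There is no conflict with \cite{Cianciaruso}, because $\N$ is not defined as a distance from the classical-quantum states.

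\subsubsection{Arbitrary dimension and arbitrary noise}

General noise on $A$ can create quantum correlations \cite{Streltsov}, so no monotonic decay law holds for it. Freezing can nevertheless be excluded.

\begin{theorem}\label{thm:plateau}
Let $\rho(t)$ be a family of bipartite states of any dimension that is real analytic on an open interval $J$. If $\N(\rho(t))=N_0$ on a subinterval of positive length, then
\begin{equation}
\N(\rho(t))\geq N_0\qquad\text{for all }t\in J.
\end{equation}
In particular, if $\rho(t)$ comes arbitrarily close to the set of classical-quantum states, then $\N(\rho(t))$ either vanishes identically or is constant on no interval.
\end{theorem}

\begin{proof}
The Hermitian matrix $K(\rho(t))$ is real analytic in $t$. By Rellich's theorem, its eigenvalues can be labeled so as to form real analytic functions $\kappa_j(t)$ on the whole of $J$ (see \cite{Kato}, Chap.~II, Theorem 6.1). Each $\kappa_j$ either vanishes identically or has isolated zeros. After shrinking the subinterval, there are thus fixed signs $\varepsilon_j=\pm1$ such that $|\kappa_j|=\varepsilon_j\kappa_j$ on it. The analytic function $\sum_j\varepsilon_j\kappa_j(t)$ equals $N_0$ there, and hence on all of $J$. For every $t\in J$ we obtain
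\begin{equation*}
\N(\rho(t))=\sum_j|\kappa_j(t)|\geq\sum_j\varepsilon_j\kappa_j(t)=N_0 .
\end{equation*}
If $\rho(t)$ comes arbitrarily close to the classical-quantum states, Eq.~\eqref{continuity} forces $N_0=0$. All the $\kappa_j$ then vanish on an interval, and so they vanish identically.
\end{proof}

Analyticity holds for every time-independent Lindblad generator, local or not, and for every finite environment with a time-independent Hamiltonian. Along any such evolution, a plateau of $\N$ can never be followed by decay. For local Lindblad noise, the last hypothesis of the theorem holds whenever $A$ is eventually dephased in some basis, or either party relaxes to a unique state. This includes qudit dephasing, amplitude damping, thermal noise and depolarization. Some such hypothesis is needed to exclude permanent plateaus: the state $\rho_0$ of Eq.~\eqref{counter} is stationary under bit flips on $B$ alone.

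The proof also explains the contrast with QD. On BD states, QD is the \textit{minimum} of three branches \cite{Luo}, and a constant branch can later be undercut by another one, as happens at $t^*$. The measure $\N$ is the \textit{maximum} of the analytic branches $\sum_j\pm\kappa_j(t)$, so a constant branch remains a lower bound at all times.

\section{Concluding remarks\label{sec:conclusions}}

We have shown that the trace norm of $[\rho_{AB},\rho_{AB'}]$ is a faithful measure of quantum correlations that needs no optimization and satisfies all the standard criteria in every finite dimension. The NCMQC, in contrast, fails criterion (v). The new measure is the figure of merit of a simple communication task, bounds QD from below, and has an explicit form for all two-qubit states.

The conclusion of \cite{BOML}, that frozen QD may hide a change in the quantum correlations, can now be stated without exceptions. Under nondissipative decoherence of the measured qubit, every state with nonzero discord loses quantum correlations, as quantified by $\N$, at every instant. In any dimension, $\N$ has no nonzero plateau along any analytic evolution that ends by destroying those correlations.

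Two limitations should be noted. First, we have not classified the plateaus of QD itself. Second, appending a mixed ancilla $\tau$ to the \textit{measured} party multiplies $\N$ by $\Tr\,\tau^2$. This is compatible with the criteria, since discarding part of $A$ does not preserve commutativity, but it rules out a dimension-independent converse of Eq.~\eqref{bound}.

\appendix

\section{Optimization of the NCMQC\label{app:A}}

We prove Proposition~\ref{prop}. Put $X=\id+\mu\sigma_2$ and $Y=\sigma_1$, and let superscripts denote matrix elements in the chosen basis of $\mathcal H_B$. The blocks of $\rho_\mu$ obey
\begin{equation}
[A_{ij},A_{kl}]=-\frac{\sqrt{1-\mu^2}}{8}\,\big(X^{ij}Y^{kl}-Y^{ij}X^{kl}\big)\,[\alpha_+,\alpha_-].
\end{equation}
Any basis corresponds to an orthonormal frame $(\bm e_1,\bm e_2,\bm n)$ of $\mathbb R^3$ through $\sigma_k^{00}=-\sigma_k^{11}=n_k$ and $\sigma_k^{01}=\xi_k$, where $\bm\xi=\bm e_1-i\bm e_2$. With $\chi=n_2\xi_1-n_1\xi_2$, orthonormality gives
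\begin{equation}
|\xi_1|=\sqrt{1-n_1^2},\qquad|\chi|=\sqrt{1-n_3^2},\qquad|\mathrm{Im}(\xi_2\bar\xi_1)|=|n_3| .
\end{equation}
The modulus of $X^{ij}Y^{kl}-Y^{ij}X^{kl}$ is $2|n_1|$ for the pair $(00,11)$ and $2\mu|n_3|$ for $(01,10)$. It is $|\xi_1+\mu\chi|$ for $(00,01)$ and $(00,10)$, and $|\xi_1-\mu\chi|$ for $(11,01)$ and $(11,10)$. Adding the six terms,
\begin{align}
D_A(\rho_\mu)&=\tfrac14\sqrt{1-\mu^2}\;\big\|[\alpha_+,\alpha_-]\big\|_2\;f_\mu,\label{DAmu}\\
f_\mu&=|n_1|+\mu|n_3|+|\xi_1+\mu\chi|+|\xi_1-\mu\chi| .
\end{align}

The function $\varphi(x)=x+2\sqrt{1-x^2}$ is concave, with $\varphi(0)=\varphi(4/5)=2$ and $\varphi(1)=1$. Thus $\varphi\geq1$ on $[0,1]$ and $\varphi\geq2$ on $[0,4/5]$. For $\mu=0$ we have $f_0=\varphi(|n_1|)$, whose minimum is $1$.

Now let $\mu=3/5$. The last two terms of $f_\mu$ add up to at least $2\max\{|\xi_1|,\mu|\chi|\}$. If $|n_1|\leq4/5$, then $f_\mu\geq\varphi(|n_1|)\geq2$. If $|n_1|\geq4/5$, then $|n_3|\leq3/5$ and
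\begin{equation*}
f_\mu\geq|n_1|+\mu\,\varphi(|n_3|)\geq\tfrac45+\tfrac65=2 .
\end{equation*}
The value $2$ is attained at $\bm n=(0,1,0)$, where $\chi=\xi_1$ and $|\xi_1|=1$. By Eq.~\eqref{DAmu}, $d_A(\rho_{3/5})/d_A(\rho_0)=\frac45\cdot2=\frac85$.

\section{Lower bound on quantum discord\label{app:B}}

We prove Theorem~\ref{thm:bound}. Fix a von Neumann measurement $\mathcal M$ and let $\delta=(\ln2)\,[\mathcal I(\rho)-\mathcal I(\rho^{\mathcal M})]$. We shall show that
\begin{equation}\label{goal}
\N(\rho)\leq(16+4\sqrt2)\sqrt\delta .
\end{equation}
This implies Eq.~\eqref{bound}, because $(16+4\sqrt2)^2\ln2<326$. Both sides of Eq.~\eqref{goal} are continuous in $\rho$, so we may assume that $\rho$ has full rank. Define
\begin{equation}
\tau=\rho_A\otimes\id,\qquad s=\sum_jM_j\otimes\rho_{B|j},\qquad v=\sqrt s .
\end{equation}
Then $\Tr_Bs=\id_A$, $\Tr[\tau s]=1$ and $\delta=\Tr[\rho(\ln\rho-\ln\tau-\ln s)]$. We compare $\rho$ with the two states
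\begin{equation}
\tilde\rho=\sqrt\tau\,s\sqrt\tau,\qquad\hat\rho=v\,\tau\,v .
\end{equation}

\textit{From $\rho$ to $\tilde\rho$.} We use recoverability, whose connection with QD was developed in \cite{SW}. Wilde's theorem (\cite{Wilde}, Theorem 4) states that if a channel $\mathcal E$ lowers the relative entropy between $\rho$ and a positive definite state $\sigma$ by $\delta$ nats, then $\sup_{u\in\mathbb R}F(\rho,\mathcal R_u[\mathcal E[\rho]])\geq e^{-\delta}$, where
\begin{equation*}
\mathcal R_u[X]=\sigma^{\frac12+iu}\,\mathcal E^\dagger\!\left[\mathcal E[\sigma]^{-\frac12-iu}\,X\,\mathcal E[\sigma]^{-\frac12+iu}\right]\sigma^{\frac12-iu}.
\end{equation*}
Take $\mathcal E[\rho]=\rho^{\mathcal M}$ and $\sigma=\tau/\dim\mathcal H_B$. The loss of relative entropy is then our $\delta$, and $\mathcal R_u[\rho^{\mathcal M}]=\tau^{iu}\tilde\rho\,\tau^{-iu}$. This state differs from $\tilde\rho$ by a unitary on $A$. Criterion (ii) and Eq.~\eqref{continuity} give
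\begin{equation}\label{step1}
\N(\rho)\leq\N(\tilde\rho)+4\sqrt{1-e^{-2\delta}}\leq\N(\tilde\rho)+4\sqrt{2\delta}.
\end{equation}

\textit{From $\tilde\rho$ to $\hat\rho$.} For Hermitian $H_1,H_2$, Araki's refinement of the Golden-Thompson inequality gives $\Tr\,e^{H_1+H_2}\leq\Tr[(e^{H_1/2}e^{H_2/2})^2]$ \cite{Araki}. The Gibbs variational principle gives $\ln\Tr\,e^{H}\geq\Tr[\rho(H-\ln\rho)]$. Hence
\begin{equation}\label{q}
q:=\Tr\big[(\sqrt\tau\,v)^2\big]\geq\Tr\,e^{\ln\tau+\ln s}\geq e^{-\delta}.
\end{equation}
Viewed as vectors, $\sqrt\tau\,v$ and $v\sqrt\tau$ are purifications of $\tilde\rho$ and $\hat\rho$ with overlap $q$. By Uhlmann's theorem $F(\tilde\rho,\hat\rho)\geq q^2$, and Eq.~\eqref{continuity} yields
\begin{equation}\label{step2}
\N(\tilde\rho)\leq\N(\hat\rho)+4\sqrt{1-e^{-4\delta}}\leq\N(\hat\rho)+8\sqrt\delta .
\end{equation}

\textit{The state $\hat\rho$.} From Eq.~\eqref{q}, $\|[\sqrt\tau,v]\|_2^2=2-2q\leq2\delta$. Any two different eigenvalues $x,y$ of $\rho_A$ satisfy $x+y\leq1$, so $(x-y)^2\leq2(\sqrt x-\sqrt y)^2$. Expanding in an eigenbasis of $\rho_A$, we obtain
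\begin{equation}\label{comm}
\|[\tau,v]\|_2\leq\sqrt2\,\|[\sqrt\tau,v]\|_2\leq2\sqrt\delta .
\end{equation}
Let $v'$ be the copy of $v$ acting on $AB'$, and put $Z=v\tau v'$ on $ABB'$. The operators $v$ and $v'$ commute, because both are block diagonal with respect to the rank-one projectors $M_j$. Therefore
\begin{equation}
[\hat\rho_{AB},\hat\rho_{AB'}]=Z^2-(Z^\dagger)^2,\qquad Z-Z^\dagger=v[\tau,v']-v'[\tau,v].
\end{equation}
Since $\Tr_Bv^2=\id_A$, for any operator $Y$ on $AB'$ the Hilbert-Schmidt norm of $vY$ on $ABB'$ equals that of $Y$ on $AB'$. The same holds with $B$ and $B'$ exchanged. Thus $\|Z\|_2^2=\Tr\rho_A^2\leq1$ and, by Eq.~\eqref{comm}, $\|Z-Z^\dagger\|_2\leq4\sqrt\delta$. Writing $Z^2-(Z^\dagger)^2=(Z-Z^\dagger)Z+Z^\dagger(Z-Z^\dagger)$ and using the Cauchy-Schwarz inequality,
\begin{equation}\label{step3}
\N(\hat\rho)\leq2\,\|Z\|_2\,\|Z-Z^\dagger\|_2\leq8\sqrt\delta .
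\end{equation}
Equations~\eqref{step1}, \eqref{step2} and \eqref{step3} add up to Eq.~\eqref{goal}.

For POVMs it suffices to consider rank-one elements, since refining a measurement cannot reduce the information it extracts. By Naimark's theorem, such a POVM is a von Neumann measurement after an isometric embedding of $A$. The embedding changes neither $\mathcal I$ nor $\N$, so the bound persists.

Finally, on the trajectory \eqref{traj} at $t=0$ and for $c_0\to0$, we have $\mathcal D\sim c_0^2/(2\ln2)$, while $\N\sim\sqrt2\,c_0$ by Eq.~\eqref{ex2}. No inequality $\mathcal D\geq C\,\N^{\,\alpha}$ with $C>0$ can therefore hold for $\alpha<2$.

\end{document}
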